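\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\smallmat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\newcommand{\leg}[1]{\bigl(\tfrac{#1}{\cdot}\bigr)}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\tR}{\widetilde{\mathcal R}}
\newcommand{\tk}{\tilde\kappa}

\begin{document}

\title[The $\Lambda$-adic lifting]{A direct construction of the $\Lambda$-adic Shimura-Shintani-Waldspurger lifting}
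\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Longo and Nicole on the $\Lambda$-adic Shintani lifting for indefinite rational quaternion algebras. It uses no control theorem for measure-valued cohomology.
\end{abstract}

\maketitle

\section{Introduction}

When a theta lift is applied to the members of a $p$-adic family, one expects the resulting forms to vary in a family too. For Shintani's lifting \cite{Shin} this was established by Stevens \cite{St}, by means of the measure-valued modular symbols of Greenberg--Stevens \cite{GS}. Park \cite{Pa} treated families of finite slope, and Casazza--de Vera-Piquero \cite{CV} the liftings twisted by a discriminant. Longo and Nicole \cite{LN} proved the corresponding result for Shimura's lifting \cite{Sh} from an indefinite quaternion division algebra. The purpose of this paper is to give a simpler proof of their theorem.

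Let $N=MD$ be odd and square-free, where $D>1$ has an even number of prime factors, and let $p\nmid N$ be an odd prime. Consider a primitive Hida family of tame level $N$, with coefficient ring $\cR$, whose character is trivial at $D$. An arithmetic point $\tk$ of the metaplectic cover $\tR$ of $\cR$ consists of an arithmetic point $\kappa$ of $\cR$ and a character $\psi$ modulo $Mp^r$ such that $f_\kappa\in S_{2k}(\Gamma_0(Np^r),\psi^2)$. Shimura's lifting takes the Jacquet--Langlands transfer of $f_\kappa$ to a form
\[
h_{\tk}\in S_{k+1/2}(4Np^r,\chi),\qquad \chi:=\psi\cdot\leg{-1}^k .
\]
Let $T_p$ be the operator $\sum a_\xi q^\xi\mapsto\sum a_{p\xi}q^\xi$. We will see that it is an automorphism of the span of $h_{\tk}$ and $h_{\tk}|T_p$, so that its negative powers can be applied to $h_{\tk}$. The result of Longo and Nicole \cite[Theorem 3.8]{LN} is as follows.

\begin{thm}\label{thm-intro}
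For every arithmetic point $\kappa_0$ there are a $p$-adic neighborhood $\mathcal U_0$ of $\kappa_0$, $p$-adic periods $\Omega_\kappa$ with $\Omega_{\kappa_0}\neq0$, and a series $\Theta\in\tR[\![q]\!]$ such that
\[
\Theta(\tk)=\Omega_\kappa\cdot h_{\tk}|T_p^{1-r}\ \in\ S_{k+1/2}\bigl(4Np^r,\chi\cdot\leg p^{r-1}\bigr)
\]
for all arithmetic points $\tk$ above $\mathcal U_0$.
\end{thm}

We deduce this from Theorem \ref{main}, which holds at all arithmetic points. Remarks \ref{rmk-index} and \ref{rmk-class} compare our normalizations with those of \cite{LN} and show that the particular series constructed there is covered.

Like Stevens and Longo--Nicole, we obtain $\Theta$ by pushing forward a measure-valued cohomology class $\Phi$ along quadratic forms. The proof is simpler in two respects.

The first concerns the existence of $\Phi$. In \cite{LN} it is derived from the quaternionic control theorem of Longo--Vigni \cite{LV}, which determines the fibers of an eigenmodule in measure-valued cohomology. We need no information on the structure of this cohomology, not even finite generation. It is enough to lift one classical class, in one weight, to a class that need not be an eigenvector. The obstruction lies in an $H^2$ on which a suitable Hecke operator acts through its degree, and therefore it vanishes for cusp forms (Lemma \ref{lift}). A polynomial in one Hecke operator then corrects the lift in all weights at once (Proposition \ref{class}). The hypotheses on the residual representation made in \cite{LV} play no role.

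The second concerns the points with $r>1$. In \cite{LN} these are reached by invoking the Hecke equivariance at $p$ of the classical lifting and spreading it over the family by density. We use instead two identities that hold for every measure-valued class (Lemma \ref{identities}). They give the interpolation formula in one line, and the classical equivariance is a consequence.

Besides textbook material, we use the Jacquet--Langlands correspondence, Shimura's classical lifting, and Hida's theory for elliptic modular forms. All three are needed to state the theorem.

Several of our devices are known in other settings. Killing an Eisenstein obstruction by a Hecke operator is familiar from the construction of Darmon points \cite{Gr}, and a lifting theorem in weight two appears in \cite[\S7.2]{LRV}. The polynomial of Proposition \ref{class} plays the part of Hida's idempotent attached to a primitive component. Lemma \ref{identities}(1) is a form of \cite[Lemma 3.6]{LN}, with a shorter proof. Relations like Lemma \ref{identities}(2) are proved in \cite{Pa} for the split algebra and in \cite{Liu} for other theta lifts.

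\section{Cycle integrals and modular forms of half-integral weight}

Throughout the paper we fix an isomorphism $\bar\Q_p\simeq\C$.

\subsection{Cohomology and Hecke operators}\label{sec-coh}

Let $B$ be the quaternion algebra over $\Q$ of discriminant $D$, and $\cO_B$ a maximal order. Identify $\cO_B\otimes\Z_\ell$ with $\mathrm M_2(\Z_\ell)$ for $\ell\mid Mp$, and write elements of $\cO_B$ as matrices $\smallmat abcd$ over $\prod_{\ell\mid Mp}\Z_\ell$. By strong approximation, the elements of norm one are dense in $\prod_{\ell\mid Mp}\SL_2(\Z_\ell)$. For $r\geq1$ let $\Sigma_r$ be the semigroup of non-zero elements of $\cO_B$ with $c\equiv0\bmod Mp^r$ and $d$ a unit. Let $\Sigma_r(n)$ be its subset of elements of norm $n$, and put $\Gamma_r:=\Sigma_r(1)$. This is a cocompact Fuchsian group, hence finitely presented.

For $n\in\Z$ prime to $N$ write $\Sigma_r(n)=\coprod g_i\Gamma_r$. The associated Hecke operator $T(n)$ acts on the cohomology of $\Gamma_r$ with values in any left $\Sigma_r$-module, and commutes with connecting homomorphisms. On $1$-cocycles it is given by
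\begin{equation}\label{hecke}
(T(n)\phi)(\gamma)=\sum_i g_i\,\phi(g_i^{-1}\gamma g_{i'}),
\end{equation}
where $i'$ is determined by $g_i^{-1}\gamma g_{i'}\in\Gamma_r$. The $g_i$ also represent $\Sigma_1(n)/\Gamma_1$, so $T(n)$ commutes with restriction from $\Gamma_1$ to $\Gamma_r$. We put $U:=T(p)$ and $\iota:=T(-1)$.

Set $Z:=\Z_p^\times\times(\Z/M\Z)^\times$, and let $\Sigma_1$ act on $X:=\Z_p\times Z$ by
\[
g(x,y,u):=(ax+by,\ cx+dy,\ du).
\]
Let $w\geq2$ be an integer and $\epsilon$ a character modulo $Mp^r$, viewed on $Z$. The functions $\epsilon(y,u)P(x,y)$ on $X$, with $P$ homogeneous of degree $w-2$ over $\bar\Q_p$, form a space stable under $\Sigma_r$. Its dual $V_{w,\epsilon}$ is a left $\Sigma_r$-module, whose elements we view as functionals of $P$.

A quaternionic form $f\in S_w(\Gamma_r,\epsilon)$ defines a class $\phi_f\in H^1(\Gamma_r,V_{w,\epsilon})$ by
\[
\phi_f(\gamma)(P):=\int_\tau^{\gamma\tau}f(z)P(z,1)\,dz .
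\]
Here the real and $p$-adic splittings of $B$ are identified by conjugation in $\SL_2(\C)$. The Eichler--Shimura isomorphism \cite[Chapter 8]{ShBook} and the Jacquet--Langlands correspondence \cite[\S16]{JL} give isomorphisms
\begin{equation}\label{ES}
H^1(\Gamma_r,V_{w,\epsilon})^{\iota=\pm1}\simeq S_w(\Gamma_r,\epsilon)\simeq S_w(\Gamma_0(Np^r),\epsilon)^{D\text{-new}},
\end{equation}
compatible with the $T(n)$ for $n>0$. Under the first, $\phi_f\pm\iota\phi_f$ corresponds to $f$.

\subsection{The classical lifting}\label{sec-lift}

For $n\geq1$ define
\[
\cF_r(n):=\bigl\{\alpha=\smallmat abc{-a}\in\cO_B:\ \alpha^2=n,\ \ a\equiv c\equiv0\bmod Mp^r,\ \ b\text{ a unit}\bigr\}.
\]
To $\alpha$ we attach the quadratic form $Q_\alpha(v):=\det(\alpha v,v)$, that is,
\[
Q_\alpha(x,y)=by^2+2axy-cx^2 .
\]
For $g\in\Sigma_r$ put $\alpha|g:=\nr(g)g^{-1}\alpha g\in\cF_r(\nr(g)^2n)$. Then $Q_{\alpha|g}(v)=Q_\alpha(gv)$, and the upper right entry of $\alpha|g$ is $bd^2$ modulo $Mp^r$, where $d$ is the lower right entry of $g$.

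Let $\Delta\subseteq\Gamma_1$ be a subgroup of finite index containing $-1$. It has finitely many orbits on $\cF_1(n)$. Since $\Q(\alpha)$ is a real quadratic field, the stabilizer of $\alpha$ in $\Delta$ is $\pm\gamma_{\alpha,\Delta}^{\Z}$ for a unique $\gamma_{\alpha,\Delta}\in\Q_{>0}+\Q_{>0}\,\alpha$.

Suppose given a $\Delta$-stable set $S\subseteq\cF_1(n)$ and a $\Delta$-module $A$. Suppose also given additive maps $J_\alpha$, for $\alpha\in S$, from $A$ to a fixed torsion-free abelian group, with $J_\alpha\circ g=J_{\alpha|g}$ for $g\in\Delta$. For $\phi\in H^1(\Delta,A)$ put
\begin{equation}\label{pairing}
\langle S,\phi\rangle_\Delta:=\sum_{\alpha\in S/\Delta}J_\alpha\bigl(\phi(\gamma_{\alpha,\Delta})\bigr).
\end{equation}
As $J_\alpha$ is invariant under the stabilizer of $\alpha$, the restriction of $J_\alpha\circ\phi$ to this stabilizer is a homomorphism that depends only on the class of $\phi$. The identity $g\phi(g^{-1}\gamma g)=\phi(\gamma)+(\gamma-1)\phi(g)$ shows that each term depends only on the orbit of $\alpha$.

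Now let $k\geq1$ and let $\psi$ be a character modulo $Mp^r$. Take $A=V_{2k,\psi^2}$ and $J_\alpha(v)=\psi(b)\,v(Q_\alpha^{k-1})$, and set
\[
C_\psi(n,\phi):=\langle\cF_r(n),\phi\rangle_{\Gamma_r},\qquad
h_\psi(\phi):=\sum_{\xi\geq1}C_\psi(M^2p^{2r}\xi,\phi)\,q^\xi .
\]
The substitution $\alpha\mapsto-\alpha$ shows that $C_\psi=0$ unless $\psi(-1)=(-1)^k$. Under this parity condition, Shimura's theorem \cite[Theorem 3.1]{Sh} states that
\begin{equation}\label{shimura}
h_\psi(\phi_f)\in S_{k+1/2}(4Np^r,\chi)\qquad\text{for all } f\in S_{2k}(\Gamma_r,\psi^2),
\end{equation}
with $\chi=\psi\cdot\leg{-1}^k$. Up to a non-zero constant, this is the Shimura-Shintani-Waldspurger lift of $f$. (Shimura's sum, recalled in \cite[\S2.1]{LN}, runs over the elements $\alpha/Mp^r$, which have norm $-\xi$.)

If $\omega\in\Sigma_r(-1)$, then $\omega^{-1}\gamma_{\alpha,\Gamma_r}\omega=\gamma_{\alpha|\omega,\Gamma_r}^{-1}$, so $h_\psi(\iota\phi)=-h_\psi(\phi)$. Hence the lift of $f$ can also be computed from the class $\phi_f-\iota\phi_f$.

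Finally, by \cite[\S1]{Shimura}, $T_p$ preserves cusp forms of weight $k+1/2$ and level $4Np^r$, and multiplies their character by $\leg p$.

\section{The $\Lambda$-adic lifting}

\subsection{Hida families}

Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, let $\Lambda:=\cO[\![1+p\Z_p]\!]$, and let $\mathfrak h$ be the ordinary cuspidal Hecke algebra of tame level $\Gamma_1(N)$. Our ring $\cR$ is the integral closure of $\Lambda$ in a primitive component of $\mathfrak h\otimes_\Lambda\operatorname{Frac}(\Lambda)$ whose character is trivial at $D$.

An arithmetic point $\kappa:\cR\to\bar\Q_p$ gives an ordinary $p$-stabilized newform $f_\kappa\in S_w(\Gamma_0(Np^r),\epsilon)$ of tame conductor $N$. Here $w\geq2$, we have $\kappa([t])=\epsilon(t)t^{w-2}$ for $t\in1+p\Z_p$, and $r=r_\kappa\geq1$ is minimal such that $\epsilon$ is defined modulo $Mp^r$. Write $a_n(\kappa)$ for the Fourier coefficients of $f_\kappa$, and $F_\kappa$ for the fraction field of $\kappa(\cR)$.

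Let $S_\kappa$ be the space of ordinary cusp forms of weight $w$ on $\Gamma_1(Np^r)$ on which the diamond operators from $1+p\Z_p$ act through $\epsilon$. We use two standard facts on elliptic modular forms.
\begin{itemize}
\item[(H1)] The algebra $\mathfrak h$ is free of finite rank over $\Lambda$, and the Hecke module $\mathfrak h\otimes_{\Lambda,\kappa}\bar\Q_p$ is dual to $S_\kappa$. See \cite[Theorems 1.1 and 1.2]{Hida}, and \cite[\S3.2]{GME} for $p=3$.
\item[(H2)] For the operators $T(n)$, with $n>0$ prime to $N$, the generalized eigenspace of $f_\kappa$ in $S_\kappa$ is a line. This follows from the theory of newforms \cite[\S4.6]{Mi}, since $f_\kappa$ is new at $N$ and a newform of weight $w\ge2$ has at most one ordinary $p$-stabilization.
\end{itemize}

Let $V_\kappa$ be the module $V_{w,\epsilon}$ formed over $F_\kappa$, and put $H_\kappa:=H^1(\Gamma_r,V_\kappa)$. By \eqref{ES} and (H2), the classes in $H_\kappa^{\iota=-1}$ with the eigenvalues of $f_\kappa$ form a line. Choose a generator $\phi_\kappa$ of it.

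\subsection{Measure-valued classes}

Let $\D$ be the module of $\cO$-valued measures on $X$. The semigroup $\Sigma_1$ acts on it by push-forward, and $\Lambda$ acts through $t(x,y,u)=(tx,ty,u)$. Reducing both $\cO$ and the coordinates $x,y$ modulo $p^j$, we write $\D$ as an inverse limit of finite $\Sigma_1$-modules $\D_j$. Since $\Gamma_1$ is finitely generated,
\[
\W:=H^1(\Gamma_1,\D)=\varprojlim H^1(\Gamma_1,\D_j)
\]
is an inverse limit of finite Hecke modules. So $e:=\lim U^{j!}$ is an idempotent on $\W$, and $U$ is bijective on $e\W$. Put $\W_\cR:=\W\otimes_\Lambda\cR$ and $\W_\cR^\ord:=e\W_\cR$.

Integration defines a continuous $\Sigma_r$-equivariant map $\D\to V_\kappa$. Together with restriction to $\Gamma_r$, it induces
\[
\rho_\kappa:\W\longrightarrow H_\kappa .
\]
This map commutes with the $T(n)$ and, by continuity, with $e$. We extend it to $\W_\cR$ by $\rho_\kappa(\Psi\otimes\lambda):=\kappa(\lambda)\rho_\kappa(\Psi)$.

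\begin{lem}\label{lift}
For every arithmetic point $\kappa$, the class $\phi_\kappa$ lies in the $F_\kappa$-span of $\rho_\kappa(\W)$.
\end{lem}

\begin{proof}
Evaluations at points of $X$ span $V_\kappa$, so there is an exact sequence of $\Sigma_r$-modules
\[
0\longrightarrow K\longrightarrow\D\otimes_\cO F_\kappa\longrightarrow V_\kappa\longrightarrow0 .
\]
We first show that the connecting map $\partial:H_\kappa\to H^2(\Gamma_r,K)$ kills $\phi_\kappa$. Choose a prime $\ell\equiv1\bmod Np^r$, and let $s\in1+p^r\Z_p$ be its square root. Let $I$ be the augmentation ideal of $\Z[\Gamma_r]$.

We claim that every $g\in\Sigma_r(\ell)$ acts on $K/IK$ as $[s]$. The measures in $K$ with integral values form a compact module $K^\circ$, and $K=K^\circ[1/p]$. The submodule $IK^\circ$ is closed, because it is the sum of the $(\gamma-1)K^\circ$ for finitely many generators $\gamma$ of $\Gamma_r$. By strong approximation there are $\gamma_j\in\Gamma_r$, congruent to $g$ modulo $M$, which tend to $s^{-1}g$ in $\SL_2(\Z_p)$. For $\mu\in K^\circ$ we get
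\[
[s]^{-1}g\mu-\mu=\lim_j(\gamma_j-1)\mu\in IK^\circ,
\]
which proves the claim.

Poincar\'e duality on the compact Shimura curve identifies $H^2(\Gamma_r,A)$ with $A/IA$, functorially in the $\Q[\Gamma_r]$-module $A$. (Apply \cite[VIII.10]{Br} to a torsion-free normal subgroup of finite index.) Thus the projection $K\to K/IK$ induces an isomorphism
\[
H^2(\Gamma_r,K)\simeq H^2(\Gamma_r,K/IK)=H^2(\Gamma_r,\Q)\otimes K/IK .
\]
On $H^2(\Gamma_r,\Q)$ the operator $T(\ell)$ is multiplication by its degree $\ell+1$. By the claim, it therefore acts on $H^2(\Gamma_r,K)$ as $(\ell+1)[s]$. Since $\partial$ commutes with $T(\ell)$ and $[s]$,
\[
\bigl(a_\ell(\kappa)-(\ell+1)s^{w-2}\bigr)\,\partial\phi_\kappa=0 .
\]
The scalar is non-zero, because of the elementary bound $|a_\ell(\kappa)|<(\ell+1)\ell^{w/2-1}$ in $\C$. Indeed, the function $m(z):=\operatorname{Im}(z)^{w/2}|f_\kappa(z)|$ attains its maximum at some $z_0$, and
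\[
|a_\ell(\kappa)|\,m(z)\leq\ell^{w/2-1}\Bigl(m(\ell z)+\sum_{j\bmod\ell}m\bigl(\tfrac{z+j}{\ell}\bigr)\Bigr).
\]
If the bound failed, the maximum would also be attained at $\ell z_0,\ell^2z_0,\dots$, which is impossible for a cusp form. So $\partial\phi_\kappa=0$, and $\phi_\kappa$ comes from $H^1(\Gamma_r,\D)\otimes F_\kappa$.

It remains to pass from $\Gamma_r$ to $\Gamma_1$. The upper left entry of any element of $\Sigma_r(p^{r-1})$ is divisible by $p^{r-1}$, so this set is stable under left multiplication by $\Gamma_1$. Hence formula \eqref{hecke}, for $n=p^{r-1}$, turns a $\D$-valued cocycle on $\Gamma_r$ into a cocycle on all of $\Gamma_1$. The span of $\rho_\kappa(\W)$ thus contains $T(p^{r-1})\phi_\kappa=a_p(\kappa)^{r-1}\phi_\kappa$, and $a_p(\kappa)\neq0$.
\end{proof}

\begin{prop}\label{class}
Let $\kappa_0$ be an arithmetic point. There are $\Phi\in\W_\cR^\ord$ and $\Omega_\kappa\in F_\kappa$, with $\Omega_{\kappa_0}\neq0$, such that $\rho_\kappa(\Phi)=\Omega_\kappa\phi_\kappa$ for every arithmetic point $\kappa$.
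\end{prop}

\begin{proof}
Choose an integral linear combination $T$ of the operators in (H2) that separates the system of eigenvalues of $f_{\kappa_0}$ from the finitely many other systems in $S_{\kappa_0}$. Let $P(Y)\in\Lambda[Y]$ be the characteristic polynomial of $T$ on $\mathfrak h$, and let $\lambda$ be the image of $T$ in $\cR$. By Cayley--Hamilton,
\[
P(Y)=(Y-\lambda)G(Y)\qquad\text{with } G\in\cR[Y].
\]
By (H1), the specialization $P_\kappa$ is the characteristic polynomial of $T$ on $S_\kappa$. Its root $\kappa(\lambda)$ is the eigenvalue of $f_\kappa$, and this root is simple exactly when $\kappa(G(\lambda))\neq0$. By (H2) it is simple for $\kappa=\kappa_0$.

Consider the operator
\[
\Pi:=e\,G(\lambda)\,G(T)\,(1-\iota)
\]
on $\W_\cR$, and its specialization $\Pi_\kappa$ on $H_\kappa$. We claim that $\Pi_\kappa H_\kappa\subseteq F_\kappa\phi_\kappa$. This is clear if $\kappa(G(\lambda))=0$, so assume the contrary. By \eqref{ES}, the space $eH_\kappa^{\iota=-1}\otimes\bar\Q_p$ embeds in $S_\kappa$, and so it is killed by $P_\kappa(T)$. Hence the image of $\Pi_\kappa$ lies in the kernel of $T-\kappa(\lambda)$ on this space. As the root is simple, this kernel is spanned by $\phi_\kappa$.

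Moreover $\Pi_{\kappa_0}\phi_{\kappa_0}=2\kappa_0(G(\lambda))^2\phi_{\kappa_0}\neq0$. By Lemma \ref{lift} there is $\Psi\in\W$ with $\Pi_{\kappa_0}\rho_{\kappa_0}(\Psi)\neq0$. Take $\Phi:=\Pi\Psi$.
\end{proof}

\subsection{The metaplectic cover}

Put $\tR:=\cR\otimes_\Lambda\cO[\![Z]\!]$, where $\Lambda$ maps to $\cO[\![Z]\!]$ by $[t]\mapsto[t^2]$. Suppose that $f_\kappa$ has weight $2k$ and character $\psi^2$, where $\psi$ is defined modulo $Mp^r$ and $r=r_\kappa$. Then
\[
\tk(\lambda\otimes[y,u]):=\kappa(\lambda)\,\psi(y,u)\,y^{k-1}
\]
defines a homomorphism $\tR\to\bar\Q_p$. These homomorphisms are the arithmetic points of $\tR$. By \S\ref{sec-lift}, the form
\[
h_{\tk}:=h_\psi(\phi_\kappa)\in S_{k+1/2}(4Np^r,\chi)
\]
is the Shimura-Shintani-Waldspurger lift of a Jacquet--Langlands transfer of $f_\kappa$. In Stevens's indexing, the discriminant is divided by $p^r$ rather than $p^{2r}$, which gives the variant
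\[
h^\flat_{\tk}:=\sum_{\xi\geq1}C_\psi(M^2p^r\xi,\phi_\kappa)\,q^\xi .
\]

\subsection{The interpolation formula}

For $\alpha\in\cF_1(n)$ let $J_\alpha:\D\to\cO[\![Z]\!]$ now denote Stevens's map, the push-forward along
\[
X\longrightarrow Z,\qquad(x,y,u)\longmapsto\bigl(Q_\alpha(x,y),\,bu^2\bigr).
\]
It satisfies $J_\alpha\circ g=J_{\alpha|g}$ for $g\in\Sigma_1$, and $J_\alpha\circ[t]=[t^2]J_\alpha$. Using these maps in \eqref{pairing}, we set
\[
\theta_r(n,\Psi):=\langle\cF_r(n),\Psi\rangle_{\Gamma_r}\qquad(\Psi\in\W),
\]
and extend $\theta_r(n,\cdot)$ to an $\cR$-linear map $\W_\cR\to\tR$.

Let $\tk$ be arithmetic and $r=r_\kappa$. For $\alpha\in\cF_r(n)$ we have $Q_\alpha(x,y)\equiv by^2\bmod p^r$. So the character of $Z$ defined by $\tk$ pulls back to the function $\psi(b)\psi^2(y,u)Q_\alpha(x,y)^{k-1}$ on $X$, and therefore
\begin{equation}\label{special}
\tk\bigl(\theta_r(n,\Psi)\bigr)=C_\psi\bigl(n,\rho_\kappa(\Psi)\bigr).
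\end{equation}

\begin{lem}\label{identities}
Let $\Psi\in\W_\cR$ and $r\geq 1$.
\begin{enumerate}
\item If $p^r\mid n$, then $\theta_1(n,\Psi)=\theta_r(n,\Psi)$.
\item If $p\mid n$, then $\theta_1(n,U\Psi)=\theta_1(p^2n,\Psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\Psi\in\W$.

(1) For $\alpha\in\cF_1(n)$, the kernel $L_\alpha$ of $\alpha$ on $(\Z/p^r\Z)^2$ is the line spanned by $(1,-a/b)$. We have $L_{\alpha|\gamma}=\gamma^{-1}L_\alpha$, and $\alpha\in\cF_r(n)$ if and only if $L_\alpha$ is spanned by $(1,0)$. The group $\Gamma_1$ acts transitively on the lines congruent to this one modulo $p$, with stabilizer $\Gamma_r$. Hence each $\Gamma_1$-orbit in $\cF_1(n)$ meets $\cF_r(n)$ in a single $\Gamma_r$-orbit, whose elements have the same stabilizer in both groups. The two sums agree term by term.

(2) We first note that, for $\Delta$ as in \S\ref{sec-lift} and $\Psi'\in H^1(\Delta,\D)$,
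\begin{equation}\label{cor}
\langle\cF_1(n),\cores\Psi'\rangle_{\Gamma_1}=\langle\cF_1(n),\Psi'\rangle_\Delta .
\end{equation}
Indeed, let $E$ be the stabilizer of $\alpha$ in $\Gamma_1$. The $\Delta$-orbits in the $\Gamma_1$-orbit of $\alpha$ are those of the $\alpha|g$, for $g\in E\backslash\Gamma_1/\Delta$. The transfer from the abelian group $E$ to $E\cap g\Delta g^{-1}$ raises to the power of the index, so it sends $\gamma_{\alpha,\Gamma_1}$ to $g\gamma_{\alpha|g,\Delta}g^{-1}$. The double coset formula for the restriction of $\cores\Psi'$ to $E$ \cite[III.9.5]{Br} now gives
\[
J_\alpha\bigl((\cores\Psi')(\gamma_{\alpha,\Gamma_1})\bigr)=\sum_gJ_{\alpha|g}\bigl(\Psi'(\gamma_{\alpha|g,\Delta})\bigr),
\]
and \eqref{cor} follows.

By strong approximation, choose $\pi\in\Sigma_1(p)$ equal to $\smallmat p001$ times a matrix congruent to $1$ modulo $Mp^2$. Then $\Sigma_1(p)=\Gamma_1\pi\Gamma_1$ and $\Gamma_1\cap\pi^{-1}\Gamma_1\pi=\Gamma_2$. Thus $U\Psi=\cores\Psi'$, where $\Psi'(\delta):=\pi\Psi(\pi^{-1}\delta\pi)$ on $\Delta:=\pi\Gamma_2\pi^{-1}$. The formula
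\[
\smallmat abc{-a}\big|\smallmat p001=\smallmat{pa}{b}{p^2c}{-pa}
\]
shows that $\alpha\mapsto\alpha|\pi$ is a bijection $\cF_1(n)\to\cF_2(p^2n)$. For surjectivity, note that the entries of an element of $\cF_2(p^2n)$ satisfy $p^2\mid a$ and $p^3\mid a^2+bc$, whence $p^3\mid c$. This bijection takes $\Delta$-orbits to $\Gamma_2$-orbits, and $\pi^{-1}\gamma_{\alpha,\Delta}\pi=\gamma_{\alpha|\pi,\Gamma_2}$. Since $J_\alpha\circ\pi=J_{\alpha|\pi}$, we conclude from \eqref{cor} and part (1) that
\[
\theta_1(n,U\Psi)=\langle\cF_1(n),\Psi'\rangle_\Delta=\theta_2(p^2n,\Psi)=\theta_1(p^2n,\Psi).\qedhere
\]
\end{proof}

\begin{dfn}
The $\Lambda$-adic lifts of $\Psi\in\W_\cR$ are the series
\[
\Theta_i(\Psi):=\sum_{\xi\geq1}\theta_1(M^2p^i\xi,\Psi)\,q^\xi\in\tR[\![q]\!]\qquad(i\geq1).
\]
We write $\Theta_i(\Psi)(\tk)$ for the result of applying $\tk$ to the coefficients.
\end{dfn}

The definition, Lemma \ref{identities} and \eqref{special} give
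\begin{equation}\label{three}
\begin{gathered}
\Theta_i(\Psi)|T_p=\Theta_{i+1}(\Psi),\qquad\Theta_i(U\Psi)=\Theta_{i+2}(\Psi),\\
\Theta_{2r}(\Psi)(\tk)=h_\psi(\rho_\kappa\Psi)\quad\text{for } r=r_\kappa .
\end{gathered}
\end{equation}
In particular $h_\psi(U\phi)=h_\psi(\phi)|T_p^2$ for all $\phi$ in the span of $\rho_\kappa(\W)$. By Lemma \ref{lift},
\begin{equation}\label{eigen}
h_{\tk}|T_p^2=a_p(\kappa)\,h_{\tk},
\end{equation}
so $T_p$ is invertible on the span of $h_{\tk}$ and $h_{\tk}|T_p$. We can now prove the main result.

\begin{thm}\label{main}
Let $\kappa_0$ be an arithmetic point, and take $\Phi$ and $\Omega_\kappa$ as in Proposition \ref{class}, so that $\Omega_{\kappa_0}\neq0$. Let $\tk$ be any arithmetic point of $\tR$, with associated $\kappa$, $k$, $r$ and $\chi$.
\begin{enumerate}
\item For every $i\geq1$,
\[
\Theta_i(\Phi)(\tk)=\Omega_\kappa\cdot h_{\tk}|T_p^{i-2r}\ \in\ S_{k+1/2}\bigl(4Np^r,\chi\cdot\leg p^{i}\bigr).
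\]
\item We have $h^\flat_{\tk}=h_{\tk}|T_p^{-r}$, and
\[
\Theta_1(\Phi)(\tk)=\Omega_\kappa\cdot h^\flat_{\tk}|T_p^{1-r},\qquad
\Theta_2(\Phi)(\tk)=\Omega_\kappa\cdot h_{\tk}|(T_p^2)^{1-r}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
The operator $U$ is bijective on $\W_\cR^\ord$ and on $eH_\kappa$, so $\rho_\kappa(U^{-r}\Phi)=a_p(\kappa)^{-r}\Omega_\kappa\phi_\kappa$. By \eqref{three},
\[
\Theta_i(\Phi)(\tk)=\Theta_{2r+i}(U^{-r}\Phi)(\tk)=a_p(\kappa)^{-r}\,\Omega_\kappa\cdot h_{\tk}|T_p^i .
\]
By \S\ref{sec-lift} this is a cusp form of the stated level and character, and by \eqref{eigen} it equals $\Omega_\kappa h_{\tk}|T_p^{i-2r}$. This proves (1).

Lemma \ref{identities}(1) and \eqref{special} give $\Theta_r(\Phi)(\tk)=\Omega_\kappa h^\flat_{\tk}$. Comparing this with (1), for a class $\Phi$ chosen with $\Omega_\kappa\neq0$, we find $h^\flat_{\tk}=h_{\tk}|T_p^{-r}$. The other two formulas are the cases $i=1,2$ of (1).
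\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-intro}]
Let $\mathcal U_0$ be the set of points $\kappa$ such that
\[
|\kappa([1+p])-\kappa_0([1+p])|_p\leq|p|_p .
\]
Distinct roots of unity of $p$-power order are incongruent modulo $p$. So all arithmetic points of $\mathcal U_0$ have the same wild character, and hence the same $r$. Take $\Theta:=\Theta_{r+1}(\Phi)$ in Theorem \ref{main}(1).
\end{proof}

\begin{rmk}\label{rmk-index}
Two indexings of Fourier coefficients occur in \cite{LN}. Shimura's is used in \S2 and Definition 3.3 there, and corresponds to our pair $(\Theta_2,h_{\tk})$. Stevens's is used in Proposition 3.7 there, and corresponds at $p$ to $(\Theta_1,h^\flat_{\tk})$. Theorem \ref{main}(2) gives the interpolation formula in both. The identities remain valid, with the same proofs, if $M^2$ is replaced by $M$ in all the series. In \cite[Theorem 3.8]{LN} the exponent of $\leg p$ is printed as $k_\kappa-1$; the argument given there yields $r_\kappa-1$, as in Theorem \ref{thm-intro}.

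The sums in \cite{LN} use the forms $-Q_\alpha$ and the subgroup of $\Gamma_r$ defined by $d\equiv1\bmod Mp^r$. By the argument for \eqref{cor}, this multiplies them by a sign and an index, which are absorbed in $\Omega_\kappa$. The eigenspace of $\iota$ that carries the lifting is labeled $+$ there; our proofs apply to either eigenspace. Finally, $\tR$ is a subring of the ring $\tR_N$ of \cite{LN}.
\end{rmk}

\begin{rmk}\label{rmk-class}
The class used in \cite{LN} belongs to a cohomology group $\W'$ of level prime to $p$, with values in measures on the primitive vectors of $\Z_p^2$. Shapiro's lemma at $M$, followed by restriction of cocycles to $\Gamma_1$ and of measures to $X$, gives a map $\W'\to\W$. The specializations and the lift of \cite{LN} factor through it. The double coset of $\pi$ gives a map in the other direction, and the two composites are the Hecke operators at $p$. So the ordinary parts of $\W'$ and $\W$ are identified, and Proposition \ref{class} provides a class as in \cite[Theorem 3.1]{LN}. Conversely, the proof of Theorem \ref{main}(1) at $\tk$ uses only that $\Phi$ is ordinary and that $\rho_\kappa(\Phi)=\Omega_\kappa\phi_\kappa$, so it applies to every such class.
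\end{rmk}

\end{document}
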